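\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Ns}{\mathbb{N}}
\newcommand{\Zs}{\mathbb{Z}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Ts}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Sample Path Large Deviations for $Cox/G/\infty$ and $G/G/\infty$ Queues: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We study stationary infinite-server queues with fast arrivals and unscaled service times. Given a large deviation principle (LDP) for the arrivals, we find necessary and sufficient conditions for the corresponding joint LDP of the arrivals and the queue length path, in the $L^p$ and the locally uniform topologies. For Cox arrivals, this strengthens a theorem of Dean, Ganesh and Crane on occupancy measures. Their exponential moment hypothesis can be dropped precisely when the service time has a finite moment of some order greater than one. We also identify the service distributions for which their hypotheses imply an LDP for the queue length at a fixed time, and we show that their LDP for Cox processes holds on every separable metric space. The results apply to feed-forward gene networks with nonlinear regulation.

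\section{Introduction}

A cell makes proteins at a rate that depends on how many RNA molecules it contains, and molecules of both kinds have random lifetimes. Rare, large excursions of the molecule counts can damage the cell, so it is natural to ask how likely they are. The classical models are Markovian; see \cite{paulsson}. To allow general lifetimes, Dean, Ganesh and Crane \cite{dgc} represented each species by an infinite-server queue, fed by a Cox process whose intensity is proportional to the length of the preceding queue.

Such a queue has a simple description. A customer who arrives at time $s$ and needs service $x$ is recorded as the point $(s,x)$, and the queue length $Q(t)$ counts the points with $s\le t<s+x$. In \cite{dgc}, the arrival intensity is of order $n$, and an LDP is obtained for the scaled occupancy measure $n^{-1}Q_n(t)\,dt$ in the weak topology.

The weak topology only sees time averages. Neither the queue length at a given time nor its maximum over an interval is continuous in it, and nor is a nonlinear response to the queue length. Whether $Q_n(0)/n$ obeys an LDP is raised as a question in \cite{dgc}, as is the need for $\sigma$-compactness in the underlying theorem on Cox processes. That paper also assumes exponential moments for the intensity.

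We answer both questions and prove the LDP for the path of the queue length. The arrivals need not be Cox. There turn out to be just two obstructions: customers from the remote past, and bursts of order $n$ arrivals in a vanishing time. We then determine exactly which service distributions make each obstruction harmless.

Section~\ref{sec:model} states the results and compares them with earlier work. The three remaining sections contain the proofs.

\section{Model and Results}\label{sec:model}

Let $(E,d)$ be a separable metric space, and let $\M(E)$ be the set of Borel measures on $E$ that are finite on bounded sets. Write $\mu(f)=\int f\,d\mu$. We give $\M(E)$ the topology generated by the maps $\mu\mapsto\mu(f)$, for $f$ bounded and continuous with bounded support. If $d$ is bounded, this is the space of finite measures with the weak topology. If closed balls are compact, it is the Polish space of Radon measures with the vague topology. Put
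\[
H(\mu|\lambda)=\int(\rho\log\rho-\rho+1)\,d\lambda\quad\text{if } d\mu=\rho\,d\lambda,
\]
and $H(\mu|\lambda)=\infty$ if $\mu\not\ll\lambda$. A Cox process directed by a random measure $\Lambda$ is a point process which, given $\Lambda$, is Poisson with intensity $\Lambda$. All LDPs have speed $n$.

\begin{thm}\label{thm:cox}
Let $E$ be a separable metric space, and suppose that $\Lambda_n/n$ satisfies an LDP in $\M(E)$ with good rate function $I_\Lambda$. Let $\Phi_n$ be a Cox process directed by $\Lambda_n$. Then $(\Lambda_n/n,\Phi_n/n)$ satisfies an LDP in $\M(E)^2$ with good rate function $I_\Lambda(\lambda)+H(\mu|\lambda)$.
\end{thm}

Taking $d$ bounded and contracting to the second coordinate gives \cite[Theorem 2.1]{dgc} without $\sigma$-compactness or completeness. Schreiber \cite{schreiber} earlier treated locally finite intensities. As explained in \cite{dgc}, he requires them to dominate a fixed measure of full support. No such condition is needed here.

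We turn to queues. The arrivals to the $n$th queue form a point process $N_n$ on $\Rs$, possibly with multiple points. Service times are iid with law $F$, independent of $N_n$. We write $S$ for a generic service time, $\Fb(x)=\Pb(S>x)$, and $Q_n(t)$ for the queue length. The following assumptions will be applied with $\Xi_n=N_n$ or, for Cox arrivals, with the directing measures $\Xi_n=\Lambda_n$.

\medskip\noindent\textbf{Assumptions}
\begin{enumerate}
\item[A1] The law of $\Xi_n$ is translation invariant, and $\sup_n\E\,\Xi_n([0,1])/n<\infty$.
\item[A2] $\Xi_n/n$ satisfies an LDP in $\M(\Rs)$ with a good rate function.
\item[A3] $\sup_n n^{-1}\log\E\, e^{\theta\,\Xi_n([0,1])}<\infty$ for some $\theta>0$.
\item[A4] $S>0$ almost surely, and $\E S<\infty$.
\end{enumerate}

Call a Cox input \emph{standard} if $\Lambda_n$ satisfies [A1] with $\E\Lambda_n([0,1])/n$ a positive constant, and the restrictions of $\Lambda_n/n$ to each compact interval satisfy an LDP with a good rate function in the weak topology. The setting of \cite{dgc} is that of standard inputs satisfying [A3]. (Customers with $S=0$ can be removed from a Cox process by thinning.) For a standard input, both $\Lambda_n$ and $N_n$ satisfy [A1] and [A2]; see Lemma~\ref{lem:input}.

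Let $I$ be the rate function of $N_n/n$. Let $\Hs=\Rs\times[0,\infty]$, with a metric whose closed balls are compact. For $\mu\in\M(\Hs)$, let $\nu_\mu$ be its first marginal, and set $q_\mu(t)=\mu\{(s,x):s\le t<s+x\}$. Define
\begin{align*}
\hat I(\mu)&=I(\nu_\mu)+H(\mu\,|\,\nu_\mu\otimes F),\\
J(\nu,q)&=\inf\{\hat I(\mu):\nu_\mu=\nu,\ q_\mu=q\}.
\end{align*}
For Cox arrivals, $\hat I(\mu)=\inf_\lambda\{I_\Lambda(\lambda)+H(\mu|\lambda\otimes F)\}$.

Nonnegative random variables $R_n(\ell)$ are called \emph{negligible} if
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\log\Pb(R_n(\ell)>\epsilon)=-\infty\quad\text{for every }\epsilon>0 .
\]
The two obstructions are excluded by the following conditions.
\begin{enumerate}
\item[T] The variables $W_n(\ell)=\frac1n\int_{(-\infty,-\ell)}\Fb(-s)\,N_n(ds)$ are negligible.
\item[B] If $I(\nu)<\infty$, then $\nu$ has no atoms.
\end{enumerate}

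We metrise paths on $\Rs$ by $d(q,q')=\int_0^\infty e^{-r}(1\wedge d_r(q,q'))\,dr$. Here $d_r$ is the $L^p$, the Skorokhod $M_1$, or the uniform distance between the restrictions to $[-r,r]$. The path space is $L^p_{\rm loc}(\Rs)$ in the first case, and the space of c\`adl\`ag functions in the other two. The uniform topology is not separable, so there the upper and lower bounds refer to outer and inner probability. We say that the \emph{path LDP} holds in one of these topologies if $(N_n/n,Q_n/n)$ satisfies the LDP with good rate function $J$.

\begin{thm}\label{thm:path}
Suppose that $N_n$ satisfies {\rm[A1]} and {\rm[A2]}, and that $F$ satisfies {\rm[A4]}.
\begin{enumerate}
\item[(a)] For each $1\le p<\infty$, the path LDP holds in $L^p_{\rm loc}$ if and only if {\rm[T]} holds.
\item[(b)] If $F$ is continuous, the path LDP holds in $M_1$ if and only if {\rm[T]} holds.
\item[(c)] If {\rm[T]} and {\rm[B]} hold, so does the path LDP in the locally uniform topology. The converse is true if $F$ is not a point mass. It is true for every $F$ if the arrivals are Cox and $\Lambda_n$ satisfies {\rm[A2]}.
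\end{enumerate}
\end{thm}

The exception in (c) is genuine. If $S\equiv1$ and $n$ customers arrive at each point of a uniformly shifted copy of $\Zs$, then $Q_n\equiv n$. Note also that necessity concerns the joint LDP with rate function $J$; we do not claim that [T] is needed for an LDP with some other rate function. Condition [T] is easy to check.

\begin{thm}\label{thm:tail}
Under the hypotheses of Theorem~\ref{thm:path}, let $X_n=N_n([0,1])/n$. Each of the following implies {\rm[T]}:
\begin{enumerate}
\item[(i)] $\E S^{1+\delta}<\infty$ for some $\delta>0$;
\item[(ii)] $\lim_{M\to\infty}\limsup_n n^{-1}\log\E[X_n;X_n>M]=-\infty$.
\end{enumerate}
Moreover, {\rm[A3]} implies {\rm(ii)}.
\end{thm}

Let $L_n(dt)=Q_n(t)\,dt$. Under the hypotheses of \cite[Theorem 2.2]{dgc}, the LDP for $L_n/n$ therefore improves to one for its density, in every $L^p_{\rm loc}$. Under [B], the LDP holds locally uniformly, and so also in the Skorokhod $J_1$ topology.

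For the queue length at one time, LDPs were obtained by Glynn \cite{glynn} for renewal arrivals, and by Jansen et al.\ \cite{jansen} for modulated queues with exponential service requirements. Zajic \cite{zajic} proved a sample path LDP for Poisson arrivals. The strongest path result that we know of is due to Blanchet, Chen and Lam \cite{bcl}. It is a uniform LDP for a two-parameter state descriptor, with renewal arrivals, continuous $F$ and an empty initial state. Our method covers that descriptor for general arrivals and arbitrary $F$; see the remark after the proof of Theorem~\ref{thm:path}.

The next theorem says exactly what can be concluded for all the inputs considered in \cite{dgc}.

\begin{thm}\label{thm:sharp}
Let $F$ satisfy {\rm[A4]}.
\begin{enumerate}
\item[(a)] The measures $(L_n/n)|_{[0,1]}$ satisfy an LDP in the weak topology for every standard input if and only if $\E S^{1+\delta}<\infty$ for some $\delta>0$.
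\item[(b)] The variables $Q_n(0)/n$ satisfy an LDP for every standard input obeying {\rm[A3]} if and only if $F$ has no atom $x$ with $\Fb(x)>0$. In that case the rate function is good, and is given by \eqref{eq:IQ} below.
\item[(c)] The paths $Q_n/n$ satisfy an LDP with a good rate function in $M_1$ for every standard input obeying {\rm[A3]} if and only if $F$ is continuous.
\end{enumerate}
\end{thm}

We refer throughout to the arXiv version of \cite{dgc}. There, the LDP for $Q_n(0)/n$ appears in the statement of Theorem 2.2, but is left open in the discussion that follows. By (b), it is false in general. By Theorem~\ref{thm:path}(c), it holds for every $F$ under [B]. The same counterexample shows that the departure LDP of \cite[Theorem 2.3]{dgc} needs a small amendment, which we give at the end of Section~\ref{sec:sharp}.

Finally, consider a network of queues $1,\dots,m$, with service laws $F_i$ satisfying [A4]. The arrivals to queue 1 satisfy [A1]--[A3]. For $i\ge2$, given the queues before it, queue $i$ has Poisson arrivals at rate
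\[
n\,\varphi_i\bigl(Q^1_n(t)/n,\dots,Q^{i-1}_n(t)/n\bigr),
\]
where $\varphi_i\ge0$ is continuous and grows at most linearly. The tandem of \cite{dgc} has linear $\varphi_i$. Saturating activation and repression are also allowed here.

\begin{cor}\label{cor:net}
The paths $(Q_n^i/n)_{i\le m}$ satisfy a joint LDP with good rate function
\[
\inf\Bigl\{\hat I(\mu_1)+\sum_{i=2}^m H\bigl(\mu_i\,\big|\,\varphi_i(q_1(t),\dots,q_{i-1}(t))\,dt\otimes F_i\bigr):\ q_{\mu_i}=q_i\ \text{for all } i\Bigr\}.
\]
The topology is the locally uniform one for $i\ge2$. For $i=1$ it is that of $L^p_{\rm loc}$, or the locally uniform one if {\rm[B]} holds, as it does for Poisson arrivals of rate proportional to $n$.
\end{cor}

\section{Proof of Empirical Measure LDP}\label{sec:cox}

We first treat spaces in which closed balls are compact, and then embed an arbitrary $E$ in such a space. As in \cite{dgc}, conditional LDPs are combined by a theorem of Chaganty. We use the following two results.

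\begin{thm}[{\cite[Theorem 2.3]{chaganty}}]\label{thm:chag}
Let $X_n,Y_n$ take values in Polish spaces. Suppose that $X_n$ satisfies an LDP with good rate function $I_1$, and that $Y_n$ has conditional law $\kappa_n(X_n,\cdot)$. Suppose that $\kappa_n(x_n,\cdot)$ satisfies an LDP with good rate function $I_2(x,\cdot)$ whenever $x_n\to x$, and that $I_2$ is jointly lower semicontinuous. If $I_1(x)+I_2(x,y)$ has compact level sets, then $(X_n,Y_n)$ satisfies the LDP with this rate function.
\end{thm}

\begin{thm}[{\cite[Corollary 4.6.14]{dz}}]\label{thm:ge}
Let $Y_n$ be exponentially tight in a locally convex Hausdorff space. If $f\mapsto\lim_n n^{-1}\log\E e^{n\langle f,Y_n\rangle}$ exists, and is finite and Gateaux differentiable on the dual space, then $Y_n$ satisfies the LDP with its convex conjugate as good rate function.
\end{thm}

\begin{prop}\label{prop:cond}
Suppose that closed balls in $E$ are compact. Let $X_n$ satisfy an LDP in a Polish space with good rate function $I_1$, and let $Y_n\in\M(E)$ have conditional law $\kappa_n(X_n,\cdot)$. Suppose that, for $f\in C_c(E)$ and $x_n\to x$, the numbers
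\[
\frac1n\log\int e^{n\mu(f)}\kappa_n(x_n,d\mu)
\]
are finite and converge to $\Gamma(x,f)\in\Rs$, where $\Gamma$ is continuous in $x$ and Gateaux differentiable in $f$. Then $(X_n,Y_n)$ satisfies an LDP with good rate function $I_1(x)+\Gamma^*(x,\mu)$, where
\[
\Gamma^*(x,\mu)=\sup_{f\in C_c(E)}\{\mu(f)-\Gamma(x,f)\}.
\]
\end{prop}

\begin{proof}
Fix $x_n\to x$. Choose nonnegative $f_j\in C_c(E)$ equal to 1 on the ball of radius $j$ about a fixed point, and let $C_j$ bound the displayed numbers for $f=f_j$. The set $\{\mu:\mu(f_j)\le C_j+\alpha+j\text{ for all } j\ge1\}$ is compact. By Markov's inequality, its complement has $\kappa_n(x_n,\cdot)$-probability at most $\sum_je^{-n(\alpha+j)}$. This proves exponential tightness.

Now $\M(E)$ is a closed subset of the space of linear functionals on $C_c(E)$, with the topology of pointwise convergence. So Theorem~\ref{thm:ge} gives the LDP for $\kappa_n(x_n,\cdot)$, with good rate function $\Gamma^*(x,\cdot)$. As a supremum of continuous functions, $\Gamma^*$ is jointly lower semicontinuous. On $\{I_1+\Gamma^*\le c\}$, the point $x$ lies in the compact set $\{I_1\le c\}$, and $\mu(f_j)\le c+\max_{\{I_1\le c\}}\Gamma(\cdot,f_j)$ for every $j$. Hence the level sets are compact, and Theorem~\ref{thm:chag} applies.
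\end{proof}

The inequality $\rho f\le\rho\log\rho-\rho+e^f$ gives
\begin{equation}\label{eq:young}
\mu(f)-\lambda(e^f-1)\le H(\mu|\lambda)
\end{equation}
for bounded, $\lambda$-integrable $f$. When closed balls are compact, the standard variational formula for relative entropy says that $H(\mu|\lambda)$ is the supremum of the left side over $f\in C_c(E)$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:cox}.}
If closed balls are compact, apply Proposition~\ref{prop:cond} with $X_n=\Lambda_n/n$ and $\Gamma(\lambda,f)=\lambda(e^f-1)$.

In general, let $\iota$ be a topological embedding of $E$ in $[0,1]^{\Ns}$, and fix $e_0\in E$. Define
\[
j(e)=(\iota(e),d(e,e_0))\in E':=[0,1]^{\Ns}\times[0,\infty),
\]
and give $E'$ a metric with compact closed balls. A subset of $E$ is bounded exactly when its image is relatively compact. The open (Borel) subsets of $E$ are the preimages of the open (Borel) subsets of $E'$. Thus the push-forward $j_*:\M(E)\to\M(E')$ is injective and continuous.

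It is a homeomorphism onto its image. Indeed, suppose that $j_*\mu_k\to j_*\mu$, and let $\chi\in C_c([0,\infty))$ be nonnegative. The images of the finite measures $\chi(d(\cdot,e_0))\mu_k$ converge weakly on $E'$. By the portmanteau criterion for open sets, these measures converge weakly on $E$ to $\chi(d(\cdot,e_0))\mu$. As $\chi$ is arbitrary, $\mu_k\to\mu$.

The process $j_*\Phi_n$ is Cox and is directed by $j_*\Lambda_n$, so the first case gives an LDP in $\M(E')^2$. A pair of finite rate has the form $(j_*\lambda,\rho\,j_*\lambda)$. Its second component equals $j_*\mu$ with $\mu=(\rho\circ j)\lambda\in\M(E)$, and $H(j_*\mu|j_*\lambda)=H(\mu|\lambda)$. So the random pairs and all the level sets lie in the image of $\M(E)^2$. The LDP therefore holds in the relative topology of that image, with the same compact level sets. \hfill$\Box$

\section{Proof of LDP for Queue Length Paths}\label{sec:path}

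Let $\mu_n\in\M(\Hs)$ put mass $1/n$ at the point $(s,x)$ of each customer, so that $Q_n/n=q_{\mu_n}$. We prove an LDP for $\mu_n$, discard the customers who arrived long ago, and show that the resulting map to paths is continuous wherever $\hat I$ is finite. The possibility of using an extended contraction principle in this way is mentioned, but not pursued, in \cite{bcl}. Our first lemma is a version of Sanov's theorem for non-identically distributed variables, of the kind found in \cite{dg}.

\begin{lemma}\label{lem:mark}
If $N_n$ satisfies {\rm[A2]}, then $\mu_n$ satisfies an LDP in $\M(\Hs)$ with good rate function $\hat I$.
\end{lemma}

\begin{proof}
For $\nu\in\M(\Rs)$, let $G$ be its right-continuous distribution function with $G(0)=0$, and let $\nu^{(n)}$ have distribution function $\lfloor nG\rfloor/n$. Then $\nu^{(n)}=\nu$ if $n\nu$ is a counting measure, and $\nu_n\to\nu$ implies $\nu_n^{(n)}\to\nu$. Let $\kappa_n(\nu,\cdot)$ be the law obtained by marking the points of $n\nu^{(n)}$ independently and dividing by $n$. Proposition~\ref{prop:cond} applies with $X_n=N_n/n$ and
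\[
\Gamma(\nu,f)=\nu(g_f),\qquad g_f(s)=\log\int e^{f(s,x)}F(dx).
\]
Functions $f$ of $s$ alone show that $\Gamma^*(\nu,\mu)=\infty$ unless $\nu_\mu=\nu$. Suppose $\nu_\mu=\nu$. Since $(\nu\otimes F)(e^{f-g_f}-1)=0$, inequality \eqref{eq:young} gives
\[
\mu(f)-\nu(g_f)=\mu(f-g_f)\le H(\mu|\nu\otimes F).
\]
Conversely, $\nu(g_f)\le(\nu\otimes F)(e^f-1)$, so the variational formula gives $\Gamma^*(\nu,\mu)\ge H(\mu|\nu\otimes F)$. Now contract to the second coordinate.
\end{proof}

\begin{lemma}\label{lem:input}
For Cox arrivals, each of {\rm[A1]}, {\rm[A2]} and {\rm[A3]} passes from $\Lambda_n$ to $N_n$. Under {\rm[A2]},
\[
I(\nu)=\inf_\lambda\{I_\Lambda(\lambda)+H(\nu|\lambda)\},\qquad
\hat I(\mu)=\inf_\lambda\{I_\Lambda(\lambda)+H(\mu|\lambda\otimes F)\}.
\]
For a standard input and any closed interval $\Ts\subseteq\Rs$, bounded or not, $(\Lambda_n/n)|_\Ts$ satisfies an LDP in $\M(\Ts)$ with a good rate function $I_\Ts$.
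\end{lemma}

\begin{proof}
[A1] is clear, and [A3] follows from $\E e^{\theta N_n([0,1])}=\E e^{(e^\theta-1)\Lambda_n([0,1])}$. For [A2] and the two formulas, apply Theorem~\ref{thm:cox} on $\Rs$ to $\Lambda_n$ and on $\Hs$ to $\Lambda_n\otimes F$, and use uniqueness of rate functions.

The space $\M(\Ts)$ is the projective limit of the spaces of Radon measures on $\Ts\cap(-k,k)$, with their vague topologies. Restriction from $\M(\Ts\cap[-k,k])$ to the $k$th of these spaces is continuous. The last claim follows by contraction and the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{dz}.
\end{proof}

From now on, [A1], [A2] and [A4] are in force. Define the open sets $T(\ell,a)=\{(s,x)\in\Hs:s<-\ell,\ s+x>a\}$, and put $V_n(\ell)=\mu_n(T(\ell,0))$.

\begin{lemma}\label{lem:old}
Condition {\rm[T]} holds if and only if $V_n(\ell)$ is negligible. For Cox arrivals, it is also equivalent to {\rm[T]} with $\Lambda_n$ in place of $N_n$.
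\end{lemma}

\begin{proof}
Write $V=V_n(\ell)$ and $W=W_n(\ell)$. Given $N_n$, the variable $nV$ is a sum of independent Bernoulli variables with total mean $nW$. The Chernoff bound gives, for every $\theta>0$,
\[
\Pb(V>\epsilon)\le\Pb(W>e^{-\theta})+e^{-n(\theta\epsilon-1)}.
\]
Chebyshev's inequality gives $\Pb(V>\epsilon/2)\ge\frac12\Pb(W>\epsilon)$ once $n\epsilon\ge8$. In the Cox case $nV$ is Poisson given $\Lambda_n$, and both bounds also hold when $W$ is defined using $\Lambda_n$.
\end{proof}

The next lemma is a variant of \cite[Theorem 4.2.23]{dz}.

\begin{lemma}\label{lem:approx}
Let $Z_n$ satisfy an LDP in a metric space $\mathcal Z$ with good rate function $K$, and let $Y_n$ take values in a metric space $(\mathcal Y,d)$. Suppose that maps $G_\ell:\mathcal Z\to\mathcal Y$ and $G:\{K<\infty\}\to\mathcal Y$ satisfy:
\begin{enumerate}
\item[(i)] each $G_\ell$ is continuous at every point of $\{K<\infty\}$;
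\item[(ii)] $G_\ell\to G$ uniformly on each level set of $K$;
\item[(iii)] $d(Y_n,G_\ell(Z_n))$ is negligible.
\end{enumerate}
Then $Y_n$ satisfies an LDP with good rate function $y\mapsto\inf\{K(z):G(z)=y\}$.
\end{lemma}

\begin{proof}
The map $G$ is continuous on level sets. So the sets $G(\{K\le c\})$ are compact, and are the level sets of the proposed rate function.

Let $C$ be closed, and let $c$ be less than the infimum of that function on $C$. Then $G(\{K\le c\})$ is at distance more than $3\delta$ from $C$, for some $\delta>0$. For large $\ell$, there is an open $O\supseteq\{K\le c\}$ on which $G_\ell$ is at distance more than $2\delta$ from $C$. Thus $Y_n\in C$ forces $Z_n\notin O$ or $d(Y_n,G_\ell(Z_n))>\delta$. This gives the upper bound.

If $K(z)<\infty$, $\delta>0$ and $\ell$ is large, then $G_\ell$ maps some open $O\ni z$ to within $2\delta$ of $G(z)$. If $Z_n\in O$ and $d(Y_n,G_\ell(Z_n))\le\delta$, then $Y_n$ is within $3\delta$ of $G(z)$. This gives the lower bound.
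\end{proof}

Let $\chi_\ell:\Rs\to[0,1]$ be continuous, equal to 0 on $(-\infty,-\ell-1]$ and to 1 on $[-\ell,\infty)$. Define
\[
q^\ell_\mu(t)=\int\chi_\ell(s)\one\{s\le t<s+x\}\,\mu(ds,dx).
\]

\begin{lemma}\label{lem:maps}
Assume {\rm[T]}. Then {\rm(i)--(iii)} hold for $Z_n=\mu_n$, $Y_n=Q_n/n$, $G_\ell(\mu)=q^\ell_\mu$ and $G(\mu)=q_\mu$ in $L^p_{\rm loc}$. They hold in $M_1$ if $F$ is continuous, and in the locally uniform topology under {\rm[B]}.
\end{lemma}

\begin{proof}
We have $0\le q_\mu-q_\mu^\ell\le\mu(T(\ell,-r))$ on $[-r,r]$. Hence, in each of the three metrics and for every $r\ge1$,
\begin{equation}\label{eq:dist}
d(q_\mu,q^\ell_\mu)\le e^{-r}+2r\,\mu(T(\ell,-r)).
\end{equation}
By stationarity, $\mu_n(T(\ell,-r))$ has the law of $V_n(\ell-r)$, and so is negligible. This proves (iii).

The set $\{\mu:\mu(T(\ell,-r))>\epsilon\}$ is open. By negligibility and the lower bound in Lemma~\ref{lem:mark}, it misses any given level set of $\hat I$ once $\ell$ is large. So $q_\mu$ is a locally uniform limit of c\`adl\`ag functions when $\hat I(\mu)<\infty$, and \eqref{eq:dist} gives (ii).

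For (i), write $q^\ell_\mu=\alpha_\mu-\beta_\mu$, where
\[
\alpha_\mu(t)=\int\chi_\ell(s)\one\{s\le t\}\,d\mu,\qquad
\beta_\mu(t)=\int\chi_\ell(s)\one\{s+x\le t\}\,d\mu .
\]
Both functions are nondecreasing, and both integrands have compact support. If $\mu^k\to\mu$, then $\alpha_{\mu^k}(t)\to\alpha_\mu(t)$ whenever $\mu\{s=t\}=0$, and $\beta_{\mu^k}(t)\to\beta_\mu(t)$ whenever $\mu\{s+x=t\}=0$. This excludes only countably many $t$, so bounded convergence gives continuity in $L^p_{\rm loc}$.

Now let $\hat I(\mu)<\infty$, so that $\mu\ll\nu_\mu\otimes F$. If $F$ or $\nu_\mu$ has no atoms, Fubini's theorem gives $\mu\{s+x=t\}=0$ for every $t$. Then $\beta_\mu$ is continuous, and by monotonicity $\beta_{\mu^k}\to\beta_\mu$ locally uniformly. Under [B], the same is true of $\alpha$, which settles the uniform case. Without [B], the monotone functions $\alpha_{\mu^k}$ still converge in $M_1$ on $[-r,r]$ for all but countably many $r$. Subtracting functions that converge uniformly to a continuous limit preserves $M_1$ convergence; see \cite[Corollaries 12.5.1 and 12.7.1]{whitt} for these two facts.
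\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:path}.}
The map $\mu\mapsto\nu_\mu$ is continuous. So all the sufficiency statements follow from Lemmas~\ref{lem:mark}, \ref{lem:approx} and \ref{lem:maps}.

\smallskip\emph{Necessity of} [T]. Each of the path LDPs implies the upper bound with rate function $J$ in $\M(\Rs)\times L^1_{\rm loc}$. We use only this. The idea is that, at finite cost, a long time average of the queue length must be close to the value predicted from the arrivals.

Fix $c,\epsilon>0$. By stationarity and uniqueness of rate functions, $I$ is translation invariant. It is also good, so there is an $M$ with $\nu([t,t+1])\le M$ for all $t$ whenever $I(\nu)\le c$. For $r>0$, let
\[
h(s,x)=r^{-1}\Leb\bigl([s,s+x)\cap[-r,0]\bigr)\le\min(1,x/r).
\]
Suppose that $\hat I(\mu)\le c$, and put $\sigma=\nu_\mu\otimes F$. Then
\[
\int h(s,x)\,\nu_\mu(ds)=\frac1r\int_{-r}^0\nu_\mu((t-x,t])\,dt\le M(x+1).
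\]
Thus $\sigma(h)<\infty$ and $\sigma(h^2)\le M\,\E[(S+1)\min(1,S/r)]$. This bound tends to 0 as $r\to\infty$. For measurable $0\le g\le h$ and $\theta>0$, applying \eqref{eq:young} to $\pm\theta g$ gives
\[
\theta\,|\mu(g)-\sigma(g)|\le c+\sigma(e^{\theta g}-1-\theta g)\le c+e^\theta\sigma(h^2).
\]
Take $\theta=4c/\epsilon$, and then $r$ large. Next take $\ell>r$ large, noting that $\sigma((1-\chi_\ell)h)\le M\sum_{k\ge0}\Fb(\ell-r+k)$. We obtain, for every $\mu$ with $\hat I(\mu)\le c$,
\begin{equation}\label{eq:avg}
|\mu(g)-\sigma(g)|\le\epsilon/2\quad(0\le g\le h),\qquad \sigma((1-\chi_\ell)h)<\epsilon/2 .
\end{equation}

Since $\chi_\ell h\in C_c(\Hs)$, the functionals
\[
\Delta(\nu,q)=\frac1r\int_{-r}^0q(t)\,dt-(\nu\otimes F)(\chi_\ell h),\qquad
\Delta'(\mu)=\mu(\chi_\ell h)-(\nu_\mu\otimes F)(\chi_\ell h)
\]
are continuous. Also $r^{-1}\int_{-r}^0q_\mu=\mu(h)$. By \eqref{eq:avg}, $J\ge c$ on the closed set $\{\Delta\ge\epsilon\}$, and $\hat I\ge c$ on the closed set $\{\Delta'\le-\epsilon\}$. On the other hand, $(1-\chi_\ell)h=1$ on $T(\ell+1,0)$, so
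\[
\Delta(N_n/n,Q_n/n)-\Delta'(\mu_n)=\mu_n((1-\chi_\ell)h)\ge V_n(\ell+1).
\]
The assumed upper bound and Lemma~\ref{lem:mark} now give
\[
\limsup_n\frac1n\log\Pb(V_n(\ell+1)\ge2\epsilon)\le-c .
\]
As $V_n(\ell)$ decreases in $\ell$, it is negligible, and Lemma~\ref{lem:old} gives [T].

\smallskip\emph{Necessity of} [B]. Suppose that the path LDP holds locally uniformly. The level sets of $J$ are then compact and translation invariant. If $q$ has a jump, the translates $q(\cdot+1/k)$ converge pointwise to $q$, but no subsequence converges locally uniformly. Hence $q_\mu$ is continuous whenever $\hat I(\mu)<\infty$.

Suppose that $I(\nu)<\infty$ and $\nu(\{t_0\})=b>0$, and let $\mu=\nu\otimes F$. If $F$ has no atoms, then $q_\mu$ jumps by $b$ at $t_0$, a contradiction. If $0<F(\{x\})<1$ for some $x$, form $\mu'$ by moving all the mass of $\mu$ on $\{s=t_0\}$ to $(t_0,x)$. Then $\hat I(\mu')=I(\nu)-b\log F(\{x\})<\infty$, while $q_{\mu'}-q_\mu$ jumps at $t_0+x$. This is again a contradiction.

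In the Cox case, choose $\lambda$ with $I_\Lambda(\lambda)+H(\nu|\lambda)<\infty$. Then $\lambda(\{t_0\})>0$, so $I(\nu+\delta_{t_0})<\infty$. With $\mu'=(\nu+\delta_{t_0})\otimes F$, the function $q_{\mu'}-q_\mu$ jumps at $t_0$, whatever $F$ is. \hfill$\Box$

\medskip\noindent{\bf Remark.} If there are no arrivals before time 0, the truncation has no effect. The sufficiency statements then hold without [A1], [T] or a finite mean. Under [B], we also get the uniform LDP for the descriptor $\mu_n\{s\le t,\ s+x>y\}$ of \cite{bcl}, for $t$ in a compact interval and $y\ge0$. Indeed, the laws of $s$ and $s+x$ have no atoms under a measure of finite rate, so weak convergence to such a measure implies uniform convergence of the joint distribution functions.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:tail}.}
As in \cite{dgc}, we cut the past into unit intervals. Let $X_{n,k}=N_n([-k-1,-k])/n$, which has the law of $X_n$, and let $c(L)=\sum_{k\ge L}\Fb(k)$. For integer $\ell$, we have $W_n(\ell)\le\sum_{k\ge\ell}\Fb(k)X_{n,k}$.

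Suppose that $Mc(\ell)\le\epsilon/2$ and $L\ge\ell$. If $W_n(\ell)>\epsilon$, then either $X_{n,k}>M$ for some $\ell\le k<L$, or $\sum_{k\ge L}\Fb(k)X_{n,k}\one\{X_{n,k}>M\}>\epsilon/2$. Hence
\begin{equation}\label{eq:split}
\Pb(W_n(\ell)>\epsilon)\le(L-\ell)\,\Pb(X_n>M)+\frac{2c(L)}{\epsilon}\,\E[X_n;X_n>M].
\end{equation}
Under (ii), take $L=\ell$, with $M$ large and then $\ell$ large.

Under (i), $c(L)=O(L^{-\delta})$. Given $\alpha>0$, take $L=\lceil e^{\alpha n/\delta}\rceil$. By [A1], the last term of \eqref{eq:split} is $O(e^{-\alpha n})$. By [A2], we can choose $M$ with $\limsup_n n^{-1}\log\Pb(X_n>M)<-\alpha-\alpha/\delta$. The first term is then $O(e^{-\alpha n})$ too. This holds for all large $\ell$, and so proves [T].

Finally, $X_n\one\{X_n>M\}\le(2/\theta)e^{-n\theta M/2}e^{n\theta X_n}$, so [A3] implies (ii). \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary~\ref{cor:net}.}
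We first show that every arrival process satisfies [A3], following \cite{dgc}. For one queue, $\int_0^1Q_n$ is at most the number of customers with $s\le1$ and $s+x>0$. Given $N_n$, this is a sum of independent Bernoulli variables with mean at most $\sum_{k\ge-1}w_kN_n([-k-1,-k])$, where $w_{-1}=1$ and $w_k=\Fb(k)$ for $k\ge0$. With $w=\sum_kw_k<\infty$, Jensen's inequality gives
\[
\E\exp\Bigl(\theta\int_0^1Q_n\Bigr)\le\E\exp\bigl((e^\theta-1)\,w\,N_n([0,1])\bigr).
\]
By linear growth of $\varphi_i$, H\"older's inequality and Lemma~\ref{lem:input}, [A3] passes from queues $1,\dots,i-1$ to queue $i$. It implies the mean bound in [A1], and stationarity holds by construction.

Suppose inductively that the marked arrivals and $L^1_{\rm loc}$ paths of queues $1,\dots,i-1$ satisfy a joint LDP. The map $(q_1,\dots,q_{i-1})\mapsto\varphi_i(q_1(t),\dots,q_{i-1}(t))\,dt\otimes F_i$ is continuous from nonnegative $L^1_{\rm loc}$ paths to $\M(\Hs)$. Proposition~\ref{prop:cond} therefore adjoins the marked arrivals of queue $i$, and adds the $i$th entropy term to the rate function. In particular, the arrivals to queue $i$ satisfy [A2] and [B], and [T] holds by Theorem~\ref{thm:tail}.

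Level sets of the joint rate function project into level sets of the marginal ones. So the properties in Lemma~\ref{lem:maps} hold for the product of the maps of queues $1,\dots,i$. Lemma~\ref{lem:approx} then adjoins the paths, in $L^1_{\rm loc}$ for the induction and in the stated topologies when $i=m$. \hfill$\Box$

\section{Proof of Sharpness}\label{sec:sharp}

To disprove LDPs, we use the following observation. Let $R$ be a continuous real function and let $u<v$. Suppose that
\begin{equation}\label{eq:noldp}
\begin{aligned}
&\Pb(R(Y_n)\ge v)=e^{-o(n)}\ \text{along one subsequence, and}\\
&\Pb(R(Y_n)>u)\ \text{decays exponentially along another.}
\end{aligned}
\end{equation}
Then $Y_n$ satisfies no LDP. Indeed, the upper bound would make the infimum of the rate function on $\{R\ge v\}$ zero, and the lower bound for $\{R>u\}$ would then fail.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:sharp}(a).}
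Sufficiency follows from Theorems~\ref{thm:path}(a) and \ref{thm:tail}(i) by contraction. Suppose that $\E S^{1+\delta}=\infty$ for all $\delta>0$. For each $j$, there are then arbitrarily large $x_j$ with $\Fb(x_j)\ge x_j^{-1-1/j^2}$. Choose them so that the integers $n_j=\lfloor j^{-1}\log x_j\rfloor$ satisfy $n_1\ge2$ and $n_{j+1}\ge n_j+2$. Put
\[
K=\E S+4,\qquad m_j=K/\Fb(x_j),\qquad P_j=n_jm_j .
\]
For $n=n_j$, with $U$ uniform on $[0,P_j)$, let
\[
\Lambda_n/n=(1-1/n)\,\Leb+m_j\sum_{k\in\Zs}\delta_{U+kP_j}.
\]
For all other $n$, let $\Lambda_n/n=\Leb$. These measures are stationary, with mean $\Leb$. Since $P_j\ge1/\Fb(x_j)\ge x_j/\E S$, the probability of an atom in a fixed compact interval is $O(1/x_j)=O(e^{-jn_j})$. So the restrictions to that interval satisfy the LDP with rate 0 at $\Leb$ and $\infty$ elsewhere. The input is standard.

For $n=n_j$, an atom lies in $[1-x_j,0]$ with probability
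\[
\min\Bigl(1,\frac{x_j-1}{P_j}\Bigr)\ge\frac{x_j^{-1/j^2}}{2Kn_j}=e^{-o(n_j)}.
\]
The number of its customers who stay throughout $[0,1]$ is then Poisson, with mean at least $nm_j\Fb(x_j)=nK$. For the other $n$, $L_n([0,1])$ is bounded by a Poisson variable of mean $n(K-3)$. Thus \eqref{eq:noldp} holds for the total mass, with $u=K-2$ and $v=K-1$. \hfill$\Box$

\medskip
The remaining counterexamples rest on Bernstein's example of three fair bits that are pairwise independent but have a fixed parity. The restriction of the input to an interval will depend essentially on at most two bits of each triple. The queue length will depend on all three.

Fix $0<x<y$, $\eta\in[0,1]$ and $P>y+2$, and put $z_0=0$, $z_1=y-x$, $z_2=y$. Let $U$ be uniform on $[0,P)$, and let $\xi_{k,j}$, for $k\in\Zs$ and $j=0,1,2$, be independent fair bits, independent of $U$. Define $\zeta_k\in\{0,1\}$ by
\[
\zeta_k\equiv n+\xi_{k,1}+\xi_{k,2}\pmod 2,
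\]
and set
\begin{equation}\label{eq:bits}
\frac{\Lambda_n}{n}=\sum_{k\in\Zs}\bigl(\eta\zeta_k\delta_{t_{k,0}}+\delta_{t_{k,1}}+\delta_{t_{k,2}}\bigr),\qquad
t_{k,j}=U+kP+z_j+\frac{\xi_{k,j}}n .
\end{equation}
We call the $k$th summand a cluster.

\begin{lemma}\label{lem:bits}
The input \eqref{eq:bits} is standard and satisfies {\rm[A3]}.
\end{lemma}

\begin{proof}
The measure $\Lambda_n/n$ is stationary with mean $(2+\eta/2)P^{-1}\Leb$, and its mass on $[0,1]$ is bounded by a constant. It remains to prove the LDP on $[a,b]$. The case $a=b$ is trivial, so let $a<b$.

Let $\mathcal K$ consist of the measures
\[
\sum_k\bigl(\eta\,\omega_k\delta_{u+kP}+\delta_{u+kP+z_1}+\delta_{u+kP+z_2}\bigr),\qquad u\in(0,P],\ \omega_k\in\{0,1\},
\]
restricted to any of $[a,b]$, $(a,b]$, $[a,b)$ or $(a,b)$. Take a sequence in $\mathcal K$, or a sequence of realisations of $(\Lambda_n/n)|_{[a,b]}$ with $n\to\infty$. Along a subsequence, the shift converges, and the masses of the finitely many relevant atoms and their membership of the interval are constant. The limit lies in $\mathcal K$. So $\mathcal K$ is compact, and each neighbourhood of it has probability one for large $n$.

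Conversely, fix an element of $\mathcal K$, with parameters $u$ and $\omega$. Require that $U\in(u-1/n,u)$. Then $t_{k,j}$ is within $1/n$ of the site $u+kP+z_j$, to its left if $\xi_{k,j}=0$ and to its right if $\xi_{k,j}=1$. Require that $\zeta_k=\omega_k$ whenever $u+kP\in[a,b]$. For the at most two sites that equal $a$ or $b$, prescribe $\xi_{k,j}$ so that the atom falls inside or outside $[a,b]$, as needed.

We never prescribe all of $\zeta_k,\xi_{k,1},\xi_{k,2}$. For if the last two are prescribed, then $u+kP+z_1=a$, and so $u+kP<a$. The prescribed bits are therefore independent and fair, and our event has probability of order $1/n$. On it, $(\Lambda_n/n)|_{[a,b]}$ converges to the chosen element. This proves the LDP with rate 0 on $\mathcal K$ and $\infty$ elsewhere.
\end{proof}

At time $t$, call the last cluster with $U+kP\le t$ \emph{current}. Later clusters contribute nothing to $\E[Q_n(t)/n\,|\,\Lambda_n]$. Earlier ones contribute at most
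\[
r(P)=3\sum_{i\ge1}\Fb(iP-y-1),
\]
which tends to 0 as $P\to\infty$ by [A4]. An atom of unit mass and age $u$ contributes $\Fb(u)\one\{u\ge0\}$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:sharp}(b).}
Suppose that $F$ has no atom $x$ with $\Fb(x)>0$. Let $x_*\le\infty$ be the supremum of its support, and let $\Ts=[-x_*,0]\cap\Rs$. Then $g(s)=\Pb(S\ge-s)$ is continuous on $\Ts$. It equals $\Fb(-s)$ except possibly at $-x_*$, and by stationarity $\Lambda_n$ almost surely has no atom there. So, given $\Lambda_n$, the variable $Q_n(0)$ is Poisson with mean $\int_\Ts g\,d\Lambda_n$.

Apply Lemma~\ref{lem:approx} to $Z_n=(\Lambda_n/n)|_\Ts$, with $G_\ell(\lambda)=\lambda(\chi_\ell g)$ and $G(\lambda)=\lambda(g)$. Property (i) is clear, and (iii) follows from Theorem~\ref{thm:tail} and Lemma~\ref{lem:old}. Property (ii) follows from the LDP lower bound as in Lemma~\ref{lem:maps}, because $\{\lambda:\int_{s<-\ell}g\,d\lambda>\epsilon\}$ is open. Theorem~\ref{thm:cox} on a one-point space now gives the LDP for $Q_n(0)/n$, with good rate function
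\begin{equation}\label{eq:IQ}
I_Q(z)=\inf_{\lambda:\,I_\Ts(\lambda)<\infty}\Bigl\{I_\Ts(\lambda)+z\log\frac z{\lambda(g)}-z+\lambda(g)\Bigr\},\qquad z\ge0 .
\end{equation}

Conversely, suppose that $p=F(\{x\})>0$ and $\Fb(x)>0$. Choose $y>x$ with $\Fb(y)>0$, and put
\[
\eta=p/2,\qquad\gamma=\eta\Fb(y),\qquad v=1+\Fb(x)+p .
\]
Use the input \eqref{eq:bits}, with $P$ so large that $r(P)<\gamma/4$. Consider the cluster that is current at time 0, and drop its index $k$. If its atom $t_2$ has age $u$, then $t_1$ has age $u+x+(\xi_2-\xi_1)/n$. There are three cases for its contribution to the conditional mean of $Q_n(0)/n$.
\begin{enumerate}
\item If $u<0$, the contribution is at most $1+\eta<v$.
\item If $u\ge0$ and $\xi_1\le\xi_2$, it is at most $1+\Fb(x)+\eta<v$.
\item If $u\ge0$ and $(\xi_1,\xi_2)=(1,0)$, it is at most $1+\Fb(x-1/n)+\eta\zeta=v+\eta\zeta+o(1)$. Here $\zeta=1$ exactly when $n$ is even.
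\end{enumerate}
For odd $n$, the conditional mean is therefore always at most $v+\gamma/4+o(1)$. For even $n$, with probability $1/(4nP)$ we have $(\xi_1,\xi_2)=(1,0)$ and $0<u<1/n$. The conditional mean is then at least
\[
\Fb(1/n)+\Fb(x)+p+\eta\Fb(y+1/n)=v+\gamma-o(1).
\]
Since $Q_n(0)$ is conditionally Poisson, \eqref{eq:noldp} holds with the levels $v+\gamma/2$ and $v+3\gamma/4$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{thm:sharp}(c).}
Sufficiency follows from Theorems~\ref{thm:path}(b) and \ref{thm:tail}. Suppose that $p=F(\{x\})>0$. Use \eqref{eq:bits} with $\eta=0$, any $y>x$, and $r(P)<p/4$. With probability $1/(4P)$, some cluster has $(\xi_{k,1},\xi_{k,2})=(1,0)$ and $t:=t_{k,2}\in[0,1]$. Up to $o(1)$, its contributions to the conditional mean at the times $t-1/n$, $t$ and $t+1/n$ are
\[
\Fb(x)+p,\qquad \Fb(x)+p+1,\qquad \Fb(x)+1 .
\]
By Chebyshev's inequality, with probability bounded away from zero there is thus a $t\in[0,1]$ at which $Q_n(t)/n$ exceeds both $Q_n(t\pm1/n)/n$ by $p/2$.

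Under an LDP with a good rate function, the distance from $Q_n/n$ to the compact zero set would tend to 0 in probability. Some sequence of paths with these spikes would then converge in $M_1$. This is impossible, since the $M_1$ oscillation of a convergent sequence over intervals of vanishing length tends to zero \cite[Theorem 12.5.1]{whitt}. \hfill$\Box$

\medskip\noindent{\bf Remark on departures.} The departure process $\Psi_n$ satisfies $\Psi_n(f)=N_n(f)+\int Q_nf'$ for $f\in C^1_c(\Rs)$. So under [T], Theorem~\ref{thm:path}(a) and contraction give an LDP for $\Psi_n/n$ in $\M(\Rs)$. If [B] holds or $F$ is continuous, departure measures of finite rate have no atoms. Restriction to $[a,b]$ is continuous at such measures, and we recover the LDP in $\M([a,b])$ asserted in \cite[Theorem 2.3]{dgc}.

Some such proviso is needed. Take $F=\frac12(\delta_1+\delta_3)$, and use \eqref{eq:bits} with $x=1$, $y=5/2$, $\eta=1/4$ and $P=10$. Relative to its origin, a cluster gives the scaled departure intensity atoms of mass $1/2$ near $5/2$, $7/2$, $9/2$ and $11/2$, and of mass $\zeta/8$ near $1$ and $3$. For large $n$, the interval $[0,1]$ carries mass greater than 1 only if it contains the atoms near $5/2$, $3$ and $7/2$. Almost surely this requires $(\xi_1,\xi_2)=(1,0)$ and $\zeta=1$. The mass is therefore at most 1 for odd $n$, and equals $9/8$ with probability $1/(40n)$ for even $n$. By \eqref{eq:noldp}, $(\Psi_n/n)|_{[0,1]}$ satisfies no LDP in the weak topology.

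\end{document}
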